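\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\d{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\h}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title{The volume of the space of degree one $\CP^k$ lumps\\
by polar decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\h_{1,k}$ be the space of degree one holomorphic maps $S^2\to\CP^k$,
$k\geq2$. Speight determined the $U(k+1)\times U(2)$-invariant K\"ahler
metrics on this space, proved that they all have finite volume, and found the
volume of the $L^2$ metric. A short, self-contained proof of these results is
given. A map is represented by a matrix, and the positive factor in the polar
decomposition of this matrix is replaced by the square root of a moment map.
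For every invariant K\"ahler metric, this embeds $\h_{1,k}$ symplectically in
$\CP^{2k+1}$ with a multiple of its Fubini--Study form. For the $L^2$ metric
the image has full measure. A separate argument, based on Crofton's formula,
gives the $L^2$ volume in higher degree and genus.
\end{abstract}

\section{Introduction}
\label{intro}

Let $\Sigma$ be a compact Riemann surface of genus $g$ with a Riemannian
metric, and give $Y=\CP^k$ the Fubini--Study metric $\gamma_Y$ of holomorphic
sectional curvature $c_2$. The holomorphic maps $\Sigma\to Y$ of degree $d$,
known to physicists as lumps, form a space $\h_{d,k}(\Sigma)$. The kinetic
energy of moving lumps defines the $L^2$ metric on this space,
\begin{equation}\label{L2def}
\gamma_{L^2}=\int_\Sigma \ev_x^*\gamma_Y\,\d x,\qquad \ev_x(\phi)=\phi(x),
\end{equation}
whose total volume enters the statistical mechanics of a lump gas. Baptista
\cite{bap2} conjectured that, for $d\geq\max(1,2g)$,
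\begin{equation}\label{bap}
\Vol(\h_{d,k}(\Sigma))=\frac{(k+1)^g}{N!}
\left(\frac{4\pi}{c_2}\Vol(\Sigma)\right)^N,\qquad N=(k+1)(d+1-g)+g-1 .
\end{equation}
For degree one maps from the round sphere, he had already settled the case
$k=1$ \cite{bap1}. Speight \cite{spe} settled $k\geq2$ as part of a theorem
about all invariant K\"ahler metrics, and it is this theorem that we reprove.

To state it, let $\Sigma=\CP^1$ be round, of curvature $c_1$, and put
$n=2k+1$. A degree one map is $[z]\mapsto[Mz]$ for a $(k+1)\times2$ matrix
$M$ of rank two, unique up to scale. Thus $\h_{1,k}$ is an open subset of
$\CP^n$, on which $G=U(k+1)\times U(2)$ acts by $[M]\mapsto[UMV^{-1}]$. We
number rows and columns from $0$, and write $E_{jl}$ for the matrix units of
any size. By the singular value decomposition, the orbits are the level sets
of the ratio $\mu\geq1$ of the two singular values, and are represented by
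\[
M_\mu=\mu E_{00}+E_{11}.
\]
A matrix $W=(w_{jl})$ stands for the tangent vector to the curve $[M+tW]$ at
$t=0$. At $[M_\mu]$ every tangent vector has a unique representative with
$w_{11}=0$.

The theorem has three parts. {\em Let $k\geq2$, and let $\gamma$ be any
$G$-invariant K\"ahler metric on $\h_{1,k}$.
\begin{enumerate}
\item[\rm(a)] There are a constant $B>0$ and a smooth function $A$ on
$[1,\infty)$, with $A(1)=0$, $A'>0$ and $A<2B$, such that at $[M_\mu]$, for
$\mu>1$ and $w_{11}=0$,
\begin{equation}\label{metric}
\begin{split}
\gamma(W,W)={}&\frac{A'}{4\mu}|w_{00}|^2
+\frac{A}{\mu^2-1}\left(|w_{01}|^2+|w_{10}|^2\right)\\
&+\sum_{j=2}^k\left(\frac{B+A/2}{\mu^2}|w_{j0}|^2+(B-A/2)|w_{j1}|^2\right).
\end{split}
\end{equation}
\item[\rm(b)] The volume of $\gamma$ is finite. It is at most
$(2\pi B)^n/n!$, with equality exactly when $a:=A(\infty)/2B$ equals $1$. In
general,
\begin{equation}\label{genvol}
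\Vol(\h_{1,k},\gamma)=\frac{4(\pi B)^{2k+1}}{(k-1)!\,k!}
\int_0^a t^2(1-t^2)^{k-1}\,\d t .
\end{equation}
\item[\rm(c)] The $L^2$ metric is invariant and K\"ahler, with
\begin{equation}\label{L2AB}
B=\frac{8\pi}{c_1c_2},\qquad
A(\mu)=\frac{16\pi}{c_1c_2}\,\frac{\mu^4-4\mu^2\log\mu-1}{(\mu^2-1)^2},
\end{equation}
and, in agreement with \eqref{bap},
\begin{equation}\label{L2vol}
\Vol(\h_{1,k},\gamma_{L^2})=\frac{1}{(2k+1)!}
\left(\frac{16\pi^2}{c_1c_2}\right)^{2k+1}.
\end{equation}
\end{enumerate}}

The proof in \cite{spe} splits the tangent space of an orbit into five
subspaces and works out the complex structure on them. It then solves the
K\"ahler conditions of Dancer and Wang \cite{danwan} for five unknown
functions, computes the volume form from two orthonormal frames, and
integrates. The Fubini--Study metric is used at the end to fix a constant.
Alqahtani \cite{alq} takes these formulae as the starting point for a study
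of the curvature. Liu \cite{liu} treats \eqref{bap} in general by taking a
limit of vortex moduli spaces. That approach needs Baptista's formula for the
vortex volumes and estimates for Kazdan--Warner equations, and it concerns
only the $L^2$ metric.

Our observation is that every invariant K\"ahler form {\em is} a multiple of
the Fubini--Study form, pulled back by the explicit injective map \eqref{F}.
Finiteness of the volume and the value \eqref{L2vol} follow from this without
solving the K\"ahler conditions, computing a volume form, or even knowing
\eqref{metric}. The map is built from the moment map, whose form is fixed by
symmetry, and \eqref{metric} can be read off from the moment map as well.
Moment maps are a familiar tool for K\"ahler metrics of cohomogeneity one; see
Podest\`a and Spiro \cite{podspi,spi}. The idea of identifying two highly
symmetric symplectic manifolds by matching their moment maps comes from the
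work of Delzant \cite{del} and its nonabelian extensions \cite{knop}. No
theorem from these papers is needed here.

Section \ref{sec:metric} finds the moment map and proves (a) and
\eqref{L2AB}. Section \ref{sec:volume} constructs the embedding and completes
the proof of (b) and (c). Section \ref{sec:higher} is an independent
supplement. It gives a short proof of \eqref{bap}, which covers the cases
treated formally in the last section of \cite{spe}.

\section{The metric}
\label{sec:metric}

Let $\gamma$ be as above, with K\"ahler form $\omega=\gamma(J\cdot,\cdot)$.
Given a pair $h=(h_1,h_2)$ of hermitian matrices, of sizes $k+1$ and $2$, let
$X_h$ be the vector field whose value at $[M]$ is $h_1M+Mh_2$. The fields
$JX_h$ are the generators of the $G$ action, so the one-forms
$\gamma(X_h,\cdot)=-\omega(JX_h,\cdot)$ are closed. They are exact, because
$\h_{1,k}$ is simply connected: its complement in $\CP^n$ is the submanifold
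$\CP^k\times\CP^1$ of rank one matrices, of real codimension $2k\geq4$.

Take the primitive of $2\gamma(X_h,\cdot)$ which has mean zero on the orbit
of $[M_1]$. This choice is linear in $h$ and is preserved by $G$. Hence there
are smooth hermitian matrix functions $P,Q$ on $\h_{1,k}$ such that
\begin{gather}
2\gamma(X_h,\cdot)=\tr(h_1\,\d P)+\tr(h_2\,\d Q),\label{mom}\\
P([UMV^{-1}])=UP([M])U^{-1},\qquad Q([UMV^{-1}])=VQ([M])V^{-1}.\label{equi}
\end{gather}
The pair $(P,Q)$ is the moment map. We remain free to add a constant multiple
of the identity to $P$, and another to $Q$.

The point $[M_\mu]$ is fixed by
$(\diag(e^{i\alpha},e^{i\beta},U'),\diag(e^{i\alpha},e^{i\beta}))$ for all
real $\alpha,\beta$ and all $U'\in U(k-1)$. By \eqref{equi}, at this point
\[
P=\diag(p,q,r,\ldots,r),\qquad Q=\diag(\tilde p,\tilde q),
\]
with entries depending smoothly on $\mu$. The field $X_h$ vanishes along the
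curve $[M_\mu]$ when $h$ is any of
\[
(E_{22},0),\qquad (I,0),\qquad (E_{00},-E_{00}),\qquad (E_{11},-E_{11}).
\]
By \eqref{mom}, therefore, $r$, $p+q$, $p-\tilde p$ and $q-\tilde q$ are
constant. The point $[M_1]$ is also fixed by exchanging the indices $0$ and
$1$ in both rows and columns. So $p(1)=q(1)$ and $\tilde p(1)=\tilde q(1)$,
and the last two constants are equal. After adding multiples of the identity,
we have at $[M_\mu]$
\begin{equation}\label{normal}
P=\diag(p,q,0,\ldots,0),\qquad Q=\diag(p,q),\qquad
p=B+\frac A2,\quad q=B-\frac A2,
\end{equation}
for some constant $B$ and some function $A(\mu)$ with $A(1)=0$.

We next identify $p$, $q$ and $p'$ in terms of lengths. Put
$S_{jl}=E_{jl}+E_{lj}$ and $R_{jl}=E_{jl}-E_{lj}$. By \eqref{equi}, if
$\xi_1,\xi_2$ are antihermitian, the derivatives of $P$ and $Q$ in the
direction $\xi_1M-M\xi_2$ are $[\xi_1,P]$ and $[\xi_2,Q]$. For $j\geq2$ we
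have $\mu E_{j0}=S_{j0}M_\mu=R_{j0}M_\mu$, so \eqref{mom} gives
\[
2\|\mu E_{j0}\|^2=\tr\left(S_{j0}[R_{j0},P]\right)=2p .
\]
The same reasoning applies to $E_{j1}=S_{j1}M_\mu=R_{j1}M_\mu$. We may also
take $h=(E_{00},0)$ in \eqref{mom} and evaluate on
$E_{00}=\d M_\mu/\d\mu$. The results are
\begin{equation}\label{lengths}
p=\|\mu E_{j0}\|^2,\qquad q=\|E_{j1}\|^2,\qquad p'=2\mu\|E_{00}\|^2 .
\end{equation}
Since $k\geq2$, the index $j=2$ is available, and all three quantities are
positive. Thus $B>0$, $A'>0$, $A<2B$, and $Q$ is positive definite everywhere.

Consider now the $L^2$ metric. It is invariant because $G$ acts by isometries
of the domain and target. It is K\"ahler by \eqref{L2def}, because each
$\ev_x$ is holomorphic. The vector $E_{21}$ moves the point
$M_\mu z=(\mu z_0,z_1,0,\ldots,0)$ with velocity $(0,0,z_1,0,\ldots,0)$,
which has squared length $4|z_1|^2/(c_2|M_\mu z|^2)$ in $Y$. The sphere has
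area $4\pi/c_1$, and its height function $s=|z_1|^2/|z|^2$ is uniformly
distributed on $[0,1]$. Treating $\mu E_{20}$ in the same way, we get
\begin{equation}\label{L2pq}
p=\frac{16\pi}{c_1c_2}\int_0^1\frac{\mu^2(1-s)\,\d s}{\mu^2(1-s)+s},\qquad
q=\frac{16\pi}{c_1c_2}\int_0^1\frac{s\,\d s}{\mu^2(1-s)+s}.
\end{equation}
So $2B=p+q=16\pi/c_1c_2$. Also $q\to0$ as $\mu\to\infty$, which says that
$a=1$. The second integral equals $(2\mu^2\log\mu-\mu^2+1)/(\mu^2-1)^2$, and
$A=2B-2q$ then gives \eqref{L2AB}.

It remains to finish the proof of \eqref{metric} for general $\gamma$,
although the volume calculation will not use it. The element
$(\diag(e^{i\theta_0},\ldots,e^{i\theta_k}),
\diag(e^{i\theta_0},e^{i\theta_1}))$ of $G$ fixes $M_\mu$ and multiplies
$E_{jl}$ by $e^{i(\theta_j-\theta_l)}$. For $(j,l)\neq(1,1)$ these characters
are distinct, so the complex lines $\C E_{jl}$ are mutually orthogonal. In
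view of \eqref{lengths}, only $\|E_{01}\|$ and $\|E_{10}\|$ are missing. With
$S=S_{10}$ and $R=R_{10}$,
\begin{align*}
(\mu^2-1)E_{01}&=-SM_\mu+\mu M_\mu S=RM_\mu-\mu M_\mu R,\\
(\mu^2-1)E_{10}&=\mu SM_\mu-M_\mu S=\mu RM_\mu-M_\mu R.
\end{align*}
Since $[R,P]=AS$ and $[R,Q]=AS$, equation \eqref{mom} shows that both of
these vectors have squared length $(\mu^2-1)A$. This proves (a).

\section{The volume of $\h_{1,k}$}
\label{sec:volume}

Let $\gamma_0$ be the Fubini--Study metric on $\CP^n$ of holomorphic
sectional curvature $4$, and $\omega_0$ its K\"ahler form. Its volume is
$\pi^n/n!$. With $\langle X,W\rangle=\tr X^\dagger W$, it is given at $[M]$ by
\[
\gamma_0(X,W)=\mathrm{Re}\left(\frac{\langle X,W\rangle}{|M|^2}
-\frac{\langle X,M\rangle\langle M,W\rangle}{|M|^4}\right).
\]
The quotient rule shows that $\gamma_0$ satisfies \eqref{mom} with the moment
map
\[
P_0=\frac{MM^\dagger}{|M|^2},\qquad Q_0=\frac{M^\dagger M}{|M|^2}.
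\]

Define $F:\h_{1,k}\to\CP^n$ by replacing the positive factor in the polar
decomposition of $M$ with $Q^{1/2}$:
\begin{equation}\label{F}
F([M])=\left[M(M^\dagger M)^{-1/2}\,Q([M])^{1/2}\right].
\end{equation}
Rescaling $M$ changes the matrix on the right only by a phase, so $F$ is well
defined. It is smooth because $Q$ is positive definite, and $G$-equivariant by
\eqref{equi}. We claim that $F$ is injective and that
\begin{equation}\label{sympl}
\omega=2B\,F^*\omega_0 .
\end{equation}

By \eqref{normal}, $F([M_\mu])=[\sqrt p\,E_{00}+\sqrt q\,E_{11}]$. Since
$p+q=2B$, the identity
\begin{equation}\label{match}
(P,Q)=2B\,(P_0,Q_0)\circ F
\end{equation}
holds at each $[M_\mu]$, and hence everywhere by equivariance. Differentiate
it, and use \eqref{mom} for both metrics together with $\d F(JX_h)=JX_h$. We
find that every $JX_h$ lies in the kernel of $\omega-2BF^*\omega_0$. On the
dense open set $\mu>1$ the orbits are hypersurfaces, being level sets of the
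submersion $\mu$, so there the $JX_h$ span a real hyperplane. A two-form whose
kernel contains a hyperplane is zero. This proves \eqref{sympl} for $\mu>1$,
and everywhere by continuity.

For injectivity, note that $F([M])$ determines the factor
$M(M^\dagger M)^{-1/2}$ up to a phase, by uniqueness of the polar
decomposition, and determines $Q([M])$, by \eqref{match}. The eigenspaces of
$Q([M])$ are those of $M^\dagger M$, and its eigenvalues determine $\mu$,
because $A$ increases strictly from $A(1)=0$. So we recover $M^\dagger M$ up
to scale, and hence $[M]$.

By \eqref{sympl}, $F$ is also a local diffeomorphism. To describe its image,
put $\tau=(\mu^2-1)/(\mu^2+1)$, a function on $\h_{1,k}$ which labels the
orbits by $[0,1)$. Its value at $F([M_\mu])$ is $(p-q)/(p+q)=A(\mu)/2B$,
which ranges over $[0,a)$. Therefore {\em $F$ is a symplectomorphism from
$(\h_{1,k},\omega)$ onto the open subset $\{\tau<a\}$ of
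$(\CP^n,2B\omega_0)$.} The volume form of a K\"ahler metric is
$\omega^n/n!$, so
\begin{equation}\label{bound}
\Vol(\h_{1,k},\gamma)=(2B)^n\Vol(\{\tau<a\},\gamma_0)\leq\frac{(2\pi B)^n}{n!}.
\end{equation}
If $a=1$, the image misses only the rank one matrices, which have measure
zero, and equality holds. If $a<1$, it misses a nonempty open set. For the
$L^2$ metric we found $a=1$ and $2B=16\pi/c_1c_2$, so \eqref{L2vol} follows.

To obtain \eqref{genvol} when $a<1$, we need the distribution of $\tau$ under
Fubini--Study measure, or equivalently when $M$ has Gaussian density
proportional to $e^{-|M|^2}$. This is the $2\times2$ case of the complex
Wishart law \cite{goo}, and it is quickly derived. We ignore constant factors.
Let $u,v$ be the columns of $M$, so that $M^\dagger M$ has entries $x=|u|^2$,
$y=|v|^2$ and $w=u^\dagger v$. The component of $v$ along $u$ is
$\zeta=w/\sqrt x$, and its component in $u^\perp\cong\C^k$ has squared length
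$\rho=y-|\zeta|^2$. Lebesgue measure on matrices $M$ thus pushes forward to
\[
x^k\,\d x\;\d^2\zeta\;\rho^{k-1}\,\d\rho
=(\det M^\dagger M)^{k-1}\,\d x\,\d y\,\d^2w .
\]
Write $M^\dagger M=\lambda(I+\mathbf t\cdot\boldsymbol\sigma)$, where
$\boldsymbol\sigma$ is the vector of Pauli matrices and $\mathbf t\in\R^3$.
Then $\tau=|\mathbf t|$, and the Gaussian measure becomes
$e^{-2\lambda}\lambda^{2k+1}\d\lambda\,(1-|\mathbf t|^2)^{k-1}\d^3\mathbf t$.
So the density of $\tau$ is proportional to $t^2(1-t^2)^{k-1}$. Normalizing
it by the beta integral
\[
\int_0^1t^2(1-t^2)^{k-1}\,\d t=\frac{2^{2k-1}(k-1)!\,k!}{(2k+1)!}
\]
and substituting in \eqref{bound} gives \eqref{genvol}. The proof of (a), (b)
and (c) is complete.

In the preprint \cite{spe}, the counterpart of \eqref{genvol} is printed with
$2^{k+2}$ in place of $4$. The factor $4$ is the one consistent with that
paper's own result for $a=1$, and with the orbit volume given in \cite{alq}.

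\section{Other degrees and genera}
\label{sec:higher}

Now let $\Sigma$ and its metric be arbitrary, with $k\geq1$ and
$d\geq\max(1,2g)$. There is in general no action of cohomogeneity one, but
the $L^2$ volume can be found by counting. We use two known facts.

The first is Crofton's formula; see, for example, \cite[\S2]{kaz}. Let
$f_1,\ldots,f_N$ be holomorphic maps from a complex $N$-manifold $Z$ to $Y$,
and let $\omega_Y$ be the K\"ahler form of $\gamma_Y$. Then
\begin{equation}\label{crofton}
\int_Zf_1^*\omega_Y\wedge\cdots\wedge f_N^*\omega_Y
=\left(\frac{4\pi}{c_2}\right)^N
\mathbb E\,\#\{\phi\in Z: f_j(\phi)\in\Lambda_j\text{ for all }j\},
\end{equation}
where the mean $\mathbb E$ is over independent, uniformly distributed
hyperplanes $\Lambda_j\subset Y$.

The second is the compactification studied by Bertram, Daskalopoulos and
Wentworth \cite[\S2]{bdw}. Let $\overline\h$ be the projective bundle over
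$\mathrm{Pic}^d(\Sigma)$ whose fibre over $L$ is
$\mathbb P(H^0(L)^{\oplus(k+1)})$. It is a connected projective manifold of
dimension $N$, and $\h_{d,k}(\Sigma)$ is the dense Zariski open set of tuples
of sections $\psi$ with no common zero. For $x\in\Sigma$ and a hyperplane
$\Lambda=\{\ell=0\}$, the equation $\ell(\psi(x))=0$ defines a divisor
$D(x,\Lambda)$. Its cohomology class $\eta$ does not depend on $(x,\Lambda)$,
and $\int_{\overline\h}\eta^N=(k+1)^g$. For $g=0$ all this is elementary,
since $\overline\h=\CP^N$ and the divisors are hyperplanes.

Expand the $N$th power of the K\"ahler form of \eqref{L2def}. A product of $N$
semipositive $(1,1)$-forms is nonnegative, so Tonelli's theorem gives
\begin{equation}\label{tonelli}
\Vol(\h_{d,k}(\Sigma))=\frac1{N!}\int_{\Sigma^N}\left(\int_{\h_{d,k}(\Sigma)}
\ev_{x_1}^*\omega_Y\wedge\cdots\wedge\ev_{x_N}^*\omega_Y\right)
\d x_1\cdots\d x_N .
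\end{equation}
We may discard a null set and suppose that the $x_j$ are distinct.

For general hyperplanes $\Lambda_j$, the divisors $D(x_j,\Lambda_j)$ have no
common point outside $\h_{d,k}(\Sigma)$. To see this, consider the tuples
whose divisor of common zeros has degree $e$, where $1\leq e\leq d$.
Cancelling these zeros parametrizes such tuples bijectively by
$\h_{d-e,k}(\Sigma)\times\mathrm{Sym}^e\Sigma$. They lie in a proper
subvariety of $\overline\h$, so $\dim\h_{d-e,k}(\Sigma)<N-e$. At most $e$ of
the $x_j$ are common zeros. So if such a tuple lies on all the divisors, the
cancelled map sends $x_j$ into $\Lambda_j$ for at least $N-e$ indices $j$. For
general $\Lambda_j$, each of these conditions lowers the dimension by at least
one, so no map in $\h_{d-e,k}(\Sigma)$ satisfies that many.

Inside $\h_{d,k}(\Sigma)$ the divisors meet transversally for general
$\Lambda_j$, by Bertini's theorem. Hence, for almost every choice of
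hyperplanes, exactly $(k+1)^g$ maps $\phi\in\h_{d,k}(\Sigma)$ satisfy
$\phi(x_j)\in\Lambda_j$ for all $j$. (Counts of this kind appear in
\cite{bdw,farlia}.) By \eqref{crofton}, the inner integral in \eqref{tonelli}
equals $(k+1)^g(4\pi/c_2)^N$. Integrating this constant over $\Sigma^N$ gives
\eqref{bap}.

\begin{thebibliography}{99}

\bibitem{alq} L.S. Alqahtani, The Einstein--Hilbert action of the space of
holomorphic maps from $S^2$ to $\CP^k$, arXiv:1303.2036.

\bibitem{bap1} J.M. Baptista, Some special K\"ahler metrics on $SL(2,\C)$ and
their holomorphic quantization, {\em J. Geom. Phys.} {\bf 50} (2004) 1--27.

\bibitem{bap2} J.M. Baptista, On the $L^2$-metric of vortex moduli spaces,
arXiv:1003.1296.

\bibitem{bdw} A. Bertram, G. Daskalopoulos and R. Wentworth, Gromov invariants
for holomorphic maps from Riemann surfaces to Grassmannians,
{\em J. Amer. Math. Soc.} {\bf 9} (1996) 529--571, arXiv:alg-geom/9306005.

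\bibitem{danwan} A. Dancer and M.Y. Wang, K\"ahler--Einstein metrics of
cohomogeneity one, {\em Math. Ann.} {\bf 312} (1998) 503--526.

\bibitem{del} T. Delzant, Hamiltoniens p\'eriodiques et images convexes de
l'application moment, {\em Bull. Soc. Math. France} {\bf 116} (1988) 315--339.

\bibitem{farlia} G. Farkas and C. Lian, Linear series on general curves with
prescribed incidence conditions, arXiv:2105.09340.

\bibitem{goo} N.R. Goodman, Statistical analysis based on a certain
multivariate complex Gaussian distribution (an introduction),
{\em Ann. Math. Statist.} {\bf 34} (1963) 152--177.

\bibitem{kaz} B. Kazarnovskii, Mixed Hermitian volume and number of common
zeros of holomorphic functions, arXiv:1811.05733.

\bibitem{knop} F. Knop, Automorphisms of multiplicity free Hamiltonian
manifolds, {\em J. Amer. Math. Soc.} {\bf 24} (2011) 567--601.

\bibitem{liu} C.-C. Liu, The $L^2$ volume of the space of holomorphic maps
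from K\"ahler Riemann surfaces to $\CP^k$, arXiv:1504.01021.

\bibitem{podspi} F. Podest\`a and A. Spiro, K\"ahler manifolds with large
isometry group, {\em Osaka J. Math.} {\bf 36} (1999) 805--833.

\bibitem{spe} J.M. Speight, The volume of the space of holomorphic maps from
$S^2$ to $\CP^k$, arXiv:1003.5556.

\bibitem{spi} A. Spiro, The Ricci tensor of an almost homogeneous K\"ahler
manifold, {\em Adv. Geom.} {\bf 3} (2003) 387--422.

\end{thebibliography}

\end{document}
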